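\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\ugot}{\mathfrak{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Mred}{\mathcal{M}_{red}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

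\title{Quantization and reduction for linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the `quantization commutes with reduction' principle to linear algebraic groups that are not reductive. The reduced space is then no longer symplectic. When $0$ is a regular value of the moment map, its Spin$^{\rm c}$ index is the Euler characteristic of the derived invariants. The individual cohomology groups satisfy strong Morse inequalities, governed by the signature of a Levi form. For the invariants themselves we prove an asymptotic formula valid for every action: their growth is the symplectic volume of an equilibrium subset of the reduced space. We assume neither a grading of the unipotent radical nor finite generation.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The subject of this article is the Guillemin-Sternberg principle \cite{GS} for groups that are not reductive. We ask what the zero level of the moment map says about the invariant sections of a line bundle when Mumford's quotient is not available.

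Let $M$ be a connected complex projective manifold of dimension $n$ with an ample line bundle $L$. Let $H$ be a connected linear algebraic group acting algebraically on $L\to M$. We write $H=U\rtimes G_\C$, where $U$ is the unipotent radical and $G$ is a maximal compact subgroup. Choose a $G$-invariant Hermitian metric on $L$ whose Chern connection has curvature $-i\omega$, with $\omega$ a K\"ahler form. The quantization of $M$ at level $k$ is the $H$-module $V_k=H^0(M,L^k)$. The Kostant formula
\begin{equation}\label{kostant}
\Lcal(X)-\nabla_{X_M}=ik\,f_X,\qquad X\in\hgot,
\end{equation}
defines complex valued functions $f_X$, which depend $\C$-linearly on $X$ and are real for $X\in\ggot$. They form a $G$-equivariant {\em moment map}
$$
f=(f_G,f_U):M\longrightarrow \ggot^*\oplus\ugot^*,
$$
where $\ggot^*$ is the real dual of $\ggot$ and $\ugot^*$ the complex dual of $\ugot$. A point lies in $\Zcal:=f^{-1}(0)$ exactly when the non-zero vectors of $L^{-1}$ above it are critical points of the norm on their $H$-orbit. We put
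$$
\Mred:=\Zcal/G,\qquad d:=n-\dim_\C H .
$$

When $U$ is trivial, $\Mred$ is Mumford's quotient and $V_k^H$ is its quantization \cite{GS,Me,MS,TZ,Te}. Two things change when $U$ is not trivial. First, the functor of invariants is no longer exact, so $V_k^H$ is the first of a sequence of cohomology groups $H^q(H,V_k)$. Second, $U$ does not preserve $\omega$, and the closed $2$-form $\omega_{red}$ induced on $\Mred$ may degenerate. We are thus in a non-symplectic situation of the kind studied by Paradan \cite{Pa}.

If $0$ is a regular value of $f$, then $\Mred$ is a compact orbifold of real dimension $2d$. It carries a natural Spin$^{\rm c}$ structure (see subsection \ref{sub.spinc}), and we denote by $\Qcal(\Mred,-)$ the corresponding index map.

\medskip

{\bf Theorem A}\hspace{5mm}{\it If $0$ is a regular value of $f$, we have, for $k$ large enough,
$$
\sum_q(-1)^q\dim H^q(H,V_k)=\Qcal(\Mred,L^k_{red}).
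$$}

This statement alone does not control the invariants. For example, when $H$ is a non-trivial unipotent group the left hand side is always zero, whereas $V_k^H\neq 0$ as soon as $V_k\neq0$. Our main goal is to separate the degrees $q$.

For $z\in\Zcal$, let $W_z\subset T_zM$ be the orthogonal complement of the tangent space to the $G_\C$-orbit.

\begin{defi}\label{def.levi}
The {\em Levi form} at $z\in\Zcal$ is the Hermitian form on $\ugot$ given by
$$
\ell_z(X)=\big\|\bar\partial f_X|_{W_z}\big\|^2-\big\|\partial f_X|_{W_z}\big\|^2 .
$$
We denote by $\Mred(q)$ the open subset of $\Mred$ where $\ell_z$ is non-degenerate with $q$ negative eigenvalues, and we put
$$
I_q:=\frac{1}{(2\pi)^d\,d!}\int_{\Mred(q)}|\omega_{red}^d| .
$$
\end{defi}

The union of the sets $\Mred(q)$ is exactly the locus where $\omega_{red}$ is symplectic (Lemma \ref{lem.levi}).

\medskip

{\bf Theorem B}\hspace{5mm}{\it Suppose that $0$ is a regular value of $f$, and that $G$ acts freely on a dense subset of $\Zcal$. For every $q\geq 0$ we have, as $k\to\infty$,
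\begin{equation}\label{morse}
\sum_{j=0}^q(-1)^{q-j}\dim H^j(H,V_k)\ \leq\ k^d\sum_{j=0}^q(-1)^{q-j}I_j+o(k^d).
\end{equation}
In particular,
$$
(I_q-I_{q-1}-I_{q+1})\,k^d-o(k^d)\ \leq\ \dim H^q(H,V_k)\ \leq\ I_q\,k^d+o(k^d).
$$}

So the part of index $q$ of the reduced space accounts for the cohomology of degree $q$. When the indices $q\pm1$ do not occur, we have $\dim H^q(H,V_k)=I_qk^d+o(k^d)$. For a maximal unipotent subgroup acting on a flag manifold, the bounds are the exact values found by Kostant \cite{Ko} (see Appendix A). Theorem {\bf B} also gives an existence criterion: if the generic stabilizers are finite and $I_0>I_1$, the invariant sections separate the generic orbits (Corollary \ref{coro.separate}).

\medskip

In the last section we drop every assumption on the action, and we compute the growth of $V_k^H$ exactly. By a theorem of Rosenlicht \cite{Ro}, the generic orbits are parametrized by a variety $Y^\circ$. We denote its dimension by $b$, so that $b=d$ when the generic stabilizers are finite. On $L^{-1}$ we consider the Kempf-Ness function
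$$
N_{min}(l):=\inf_{h\in H}\|h\cdot l\|^2 .
$$
Let $\Pcal$ be the set of $H$-invariant functions on $L^{-1}$ of the form $e^{u}\|\cdot\|^2$, where $u\not\equiv-\infty$ is an $\omega$-plurisubharmonic function on $M$. A non-zero $s\in V_k^H$ gives an element $|s|^{2/k}$ of $\Pcal$. Hence there are no invariants of positive degree when $\Pcal$ is empty. Otherwise, let $N_{eq}$ be the largest element of $\Pcal$ which is bounded above by $\|\cdot\|^2$. We have $N_{eq}\leq N_{min}$. The {\em equilibrium set} $\Ecal\subset Y^\circ$ is the set of orbits over which $N_{eq}=N_{min}$.

If $Y^\circ$ is taken small enough, $N_{min}$ defines a metric on a $\Q$-line bundle over $Y^\circ$. Its curvature exists almost everywhere. We denote it again by $\omega_{red}$, because it is the pullback of $\omega$ by any smooth family of minimal vectors, and these vectors lie above $\Zcal$ (Lemma \ref{lem.kappa}).

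\medskip

{\bf Theorem C}\hspace{5mm}{\it For any action of $H$ with $\Pcal\neq\emptyset$, there is an integer $e\geq1$ such that $V_k^H=0$ for $k\notin e\N$, and
$$
\dim V_k^H=\frac{k^b}{(2\pi)^b\,b!}\int_{\Ecal}\omega_{red}^b+o(k^b),\qquad k\in e\N .
$$}

When $H$ is reductive, $\log N_{min}$ is plurisubharmonic by the minimum principle of Kiselman and Loeb \cite{Lo}. Then $\Ecal=Y^\circ$, and Theorem {\bf C} is the leading term of the Guillemin-Sternberg formula.

Theorems {\bf B} and {\bf C} are asymptotic, and we do not obtain an exact formula for $\dim V_k^H$. In Nagata's examples \cite{Na} these spaces are linear systems of plane curves with assigned multiple points, whose dimension depends on the position of the points. We also do not treat the higher cohomology at singular values of $f$.

\medskip

Let us situate these results. The extensions of the Guillemin-Sternberg principle to proper moment maps \cite{MZ} and to Spin$^{\rm c}$ manifolds \cite{PV} concern groups acting by isometries. The moment map $f$ is due to Kirwan \cite{Ki} and B\'erczi-Kirwan \cite{BK}, and the latter paper is the closest to ours. It treats the case where $U$ is internally graded, the linearization is well adapted, and semistability coincides with stability. There the invariants are finitely generated, $\Mred$ is shown to be the projective quotient, and its intersection pairings are computed. Other approaches to non-reductive quotients go through an ambient reductive group \cite{DK,GM}.

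Theorem {\bf A} follows from the method of \cite{Pa} with one additional deformation. Theorem {\bf B} is modelled on Demailly's holomorphic Morse inequalities \cite{De}, whose invariant version for compact groups is due to Puchol \cite{Pu}. In those works the index is that of the curvature of $L$. Here the curvature is positive, and the index comes from the non-unitarity of the action. The role of a Levi form for commuting operators is classical in microlocal analysis \cite{BdM}. Theorem {\bf C} rests on Zariski's description of invariants as linear systems \cite{Za}, and on the equilibrium measures of \cite{Be2,DT}. Volumes of graded linear series were expressed as Monge-Amp\`ere masses by Hisamoto \cite{Hi}.

\medskip

We now describe the proof of Theorem {\bf B}. The groups $H^q(H,V_k)$ are computed by a finite dimensional complex, whose Laplacian $\Delta_k$ behaves like Witten's deformed Laplacian \cite{Wi} with potential $k|f|^2$. There are three steps.

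\medskip

\noindent{\bf Step 1 :} The eigenvectors with bounded eigenvalue concentrate at distance $O(k^{-1/2})$ from $\Zcal$ (subsection \ref{sub.basic}).

\noindent{\bf Step 2 :} At this scale, the action becomes a commuting family of creation and annihilation operators. Its Koszul complex has harmonic vectors only in the degree given by the index of $\ell_z$ (subsection \ref{sub.model}).

\noindent{\bf Step 3 :} The spectral measures of $\Delta_k$ converge to those of this model (subsection \ref{sub.weyl}). We rescale as in \cite{Be1}, and then use the method of moments. No spectral gap is needed, so $\omega_{red}$ is allowed to degenerate.

\bigskip

\begin{center}{\bf Notation}\end{center}

We put $r=\dim G$ and $m=\dim_\C U$, so that $d=n-r-m$. We fix a $G$-invariant Hermitian product on $\ugot$. If $(X_a)$ is an orthonormal basis, $\varepsilon^a$ denotes the dual basis and also the exterior product by it, and $\iota_a$ is the adjoint contraction. The Haar measure $dg$ has total mass $1$. It determines dual Lebesgue measures $dY$ on $\ggot$ and $d\xi$ on $\ggot^*$. The letters $C,c$ denote positive constants independent of $k$. We also use:
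\begin{itemize}
\item[] $X_M$ : the vector field $x\mapsto\frac{d}{dt}\exp(-tX)\cdot x|_{t=0}$
\item[] $dv$ : the Liouville measure $\omega^n/n!$
\item[] $T_k(F)$ : the Toeplitz operator with symbol $F$
\item[] $\Bcal(T)$ : the Bargmann space of a Hermitian vector space $T$
\item[] psh : plurisubharmonic.
\end{itemize}

\section{The moment map of an algebraic group}

\subsection{The complex of invariants}

The rational cohomology of $H$ is given by $H^q(H,V)=H^q(\ugot,V)^G$ \cite{Ho}. Thus $H^\bullet(H,V_k)$ is the cohomology of
$$
C^\bullet_k:=(V_k\otimes\wedge^\bullet\ugot^*)^G,\qquad \delta=\delta_1+\delta_0,\qquad \delta_1=\sum_a\Lcal(X_a)\otimes\varepsilon^a .
$$
Here $\delta_0$ is the Chevalley-Eilenberg differential of $\wedge^\bullet\ugot^*$, which does not depend on $k$. We give $V_k$ the $L^2$ product, and we put
$$
\Delta_k:=\tfrac1k(\delta\delta^*+\delta^*\delta).
$$
This operator is defined on all of $V_k\otimes\wedge^\bullet\ugot^*$ and commutes with $G$. We denote by $\Delta^q_k$ its restriction to $C^q_k$.

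\subsection{Linearization along $\Zcal$}\label{sub.linear}

Let $T=\C^N$, with $\omega=i\sum dw_j\wedge d\bar w_j$. The space $\Bcal(T)$ consists of the entire functions which are square integrable for $e^{-|w|^2}\omega^N/N!$. It is the irreducible representation of the Heisenberg group of $T$, and we denote by $\tau(y)$, $y\in T$, the unitary translations. The coherent states are
$$
e_y(w)=(2\pi)^{-N}e^{w\cdot\bar y-|y|^2/2},\qquad e_y=\tau(y)e_0,\qquad \|e_y\|^2=(2\pi)^{-N}.
$$
The Toeplitz operator of a linear form $\alpha=\sum (a_jw_j+b_j\bar w_j)$ is $\widehat\alpha=\sum(a_jw_j+b_j\partial_j)$. The commutator of two such operators is a scalar, proportional to the Poisson bracket of the two forms. In particular
\begin{equation}\label{ccr}
[\widehat\alpha,\widehat\alpha^{\,*}]=\|\alpha^{0,1}\|^2-\|\alpha^{1,0}\|^2 .
\end{equation}

Let $z\in\Zcal$. Take holomorphic coordinates $w$ centered at $z$, and a holomorphic frame of $L$ of square norm $e^{-\phi}$ with $\phi=|w|^2+O(|w|^3)$. On holomorphic sections of $L^k$ we have $\Lcal(X)=v_X+k\,g_X$, where $v_X=X_M^{1,0}$ and $g_X$ are holomorphic. Formula (\ref{kostant}) reads $if_X=g_X+v_X(\phi)$, so $g_X(0)=0$. After the substitution $w\to w/\sqrt k$, the coefficients of $k^{-1/2}\Lcal(X)$ therefore converge to those of
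\begin{equation}\label{AX}
A_X:=v_X(0)\cdot\partial+dg_X(0)\cdot w=i\,\widehat{df_X}.
\end{equation}
The operators $A_X$, $X\in\hgot$, {\em commute}, since $v_Xg_{X'}-v_{X'}g_X=g_{[X,X']}$ vanishes at $z$.

Suppose that $0$ is a regular value of $f$. Then $G$ acts locally freely near $\Zcal$, and $T_zM=\ggot_\C\cdot z\oplus W_z$. The first summand is identified with $\ggot\times\ggot^*$ by the action and by $\xi=df_G$, and its Liouville measure is $dY\,d\xi$. Accordingly we have
\begin{equation}\label{split}
\Bcal(T_zM)\simeq L^2(\ggot^*,d\xi)\otimes\Bcal(W_z),\qquad A_Y=i\langle\xi,Y\rangle\quad\text{for }Y\in\ggot .
\end{equation}
For $X\in\ugot$, the form $df_X$ vanishes on $\ggot\cdot z$ by equivariance. Hence
\begin{equation}\label{split2}
A_X=B_X+(\text{a linear function of }\xi),\qquad B_X:=i\,\widehat{df_X|_{W_z}} .
\end{equation}
The $B_X$ commute, and $[B_X,B_X^*]=\ell_z(X)$ by (\ref{ccr}). The map $df_U:W_z\to\ugot^*$ is onto, and its kernel $T^{red}_z$ is the tangent space of $\Mred$.

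\begin{lem}\label{lem.levi}
The form $\omega_{red}$ is non-degenerate on $T_z^{red}$ if and only if $\ell_z$ is non-degenerate.
\end{lem}

{\em Proof :} A subspace of $W_z$ is symplectic if and only if the Poisson bracket is non-degenerate on its annihilator. The complexified annihilator of $T^{red}_z$ is the direct sum of $\{df_X,\ X\in\ugot\}$ and of its conjugate. Both summands are isotropic, and the pairing between them is a non-zero multiple of $\ell_z$. $\Box$

\subsection{The induced Spin$^{\rm c}$ structure}\label{sub.spinc}

The differential $df$ identifies the normal bundle of $\Zcal$ with $\ggot^*\oplus\ugot^*$. We identify $\ugot^*$ with $\ugot$, {\em antilinearly}, by the Hermitian product. As in \cite[Section 6.1]{Pa}, we identify the sum of $\ggot^*$ and of the tangent space to the $G$-orbit with $\ggot_\C$. This gives an isomorphism of real $G$-bundles
$$
TM|_\Zcal\simeq T^{red}\oplus\ggot_\C\oplus\ugot .
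$$
The bundles $TM$ and $\ggot_\C\oplus\ugot$ are complex. Hence $T^{red}$ inherits an orientation and an equivariant Spin$^{\rm c}$ structure, whose graded spinor bundle $\Scal$ satisfies, up to homotopy,
\begin{equation}\label{spinor}
\wedge^\bullet_\C TM|_\Zcal\simeq\Scal\otimes\wedge^\bullet\ggot_\C\otimes\wedge^\bullet\ugot .
\end{equation}
This is the Spin$^{\rm c}$ structure of $\Mred$ used in Theorem {\bf A}.

\section{Localization of the Euler characteristic}

We recall what we need from \cite{Pa}. Identify $\ggot^*$ with $\ggot$, and let $\Hcal$ be the vector field $x\mapsto f_G(x)_M(x)$. For a $G$-bundle $E$, the Riemann-Roch character is a finite sum $\sum_\beta RR^G_\beta(M,E)$. The term $RR^G_\beta(M,E)$ is the index of the transversally elliptic symbol $Cl(v-\Hcal_x)\otimes {\rm Id}_E$, restricted to a neighbourhood of $G(M^\beta\cap f_G^{-1}(\beta))$. By \cite[Theorem 7.1]{Pa}, the terms with $\beta\neq0$ have no invariant part when $E$ is strictly positive. This means that $\langle\alpha,\beta\rangle>0$ for every $\beta\ne0$ and every weight $\alpha$ of $E$ over $M^\beta\cap f_G^{-1}(\beta)$.

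\medskip

{\em Proof of Theorem {\bf A} :} For $k$ large, $L^k$ has no higher cohomology, so the Euler characteristic of $C^\bullet_k$ is $[RR^G(M,L^k\otimes\wedge^\bullet\ugot^*)]^G$. The weights of $L^k\otimes\wedge^j\ugot^*$ satisfy $\langle\alpha,\beta\rangle\geq k\|\beta\|^2-C$, so these bundles are strictly positive for $k$ large. Only the term $\beta=0$ remains.

On a small neighbourhood of $f_G^{-1}(0)$ we consider the symbols
$$
\sigma_t(x,v)=Cl(v-\Hcal_x)\odot Cl(t\,f_U(x)),\qquad t\in[0,1],
$$
acting on $\wedge^\bullet_\C TM\otimes\wedge^\bullet\ugot^*\otimes L^k$. They form a homotopy of transversally elliptic symbols, and the index of $\sigma_0$ is $RR_0^G(M,L^k\otimes\wedge^\bullet\ugot^*)$. The characteristic set of $\sigma_1$ meets the vectors orthogonal to the orbits only along $\Zcal$. By excision we may work in a neighbourhood of $\Zcal$ in $\Zcal\times\ggot^*\times\ugot^*$, on which $f$ is the projection $(z,\xi,\eta)\mapsto(\xi,\eta)$.

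The $\ugot^*$-component of $\Hcal$ vanishes where $\eta=0$, so it can be removed by a linear homotopy. Using (\ref{spinor}), we see that $\sigma_1$ is homotopic to a product $\sigma'\odot\sigma''$. The factor $\sigma'$ is the Clifford symbol of $\Scal\otimes\wedge^\bullet\ggot_\C\otimes L^k$ on $\Zcal\times\ggot^*$, pushed by the vector field $\xi_\Zcal$. The invariant part of its index is $\Qcal(\Mred,L^k_{red})$, by \cite[Section 6.2]{Pa}. The other factor is
$$
\sigma''(\eta,v)=Cl(v)\odot Cl(\eta)\qquad\text{on }\ \wedge^\bullet\ugot\otimes\wedge^\bullet\ugot^* .
$$
This is the Dolbeault symbol of the vector space $\ugot$, twisted by the Koszul resolution of the origin. In other words it is the Bott symbol, whose equivariant index is $1$. We conclude by the multiplicative property of the index \cite{At}. $\Box$

\section{Localization of the spectrum}

Throughout this section the hypotheses of Theorem {\bf B} are in force.

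\subsection{Concentration near $\Zcal$}\label{sub.basic}

Let $P_k$ be the orthogonal projection from the $L^2$ sections of $L^k$ onto $V_k$, and let $T_k(F)=P_kFP_k$. We use two standard properties of the Bergman kernel \cite{MM1,MM2}.
\begin{itemize}
\item[(P1)] We have $|P_k(x,x')|\leq Ck^ne^{-c\sqrt k\dist(x,x')}$ for $k$ large.
\item[(P2)] In the coordinates of subsection \ref{sub.linear}, and in the corresponding unitary frame, $k^{-n}P_k(w/\sqrt k,w'/\sqrt k)$ converges locally uniformly to $(2\pi)^{-n}\exp(w\cdot\bar w'-\frac12|w|^2-\frac12|w'|^2)$.
\end{itemize}
By Schur's test, (P1) gives $\|[P_k,F]\|\leq Ck^{-1/2}\|F\|_{C^1}$. Since $T_k(FF')-T_k(F)T_k(F')=P_kF(1-P_k)F'P_k$, we get
\begin{equation}\label{toeplitz}
\|(1-P_k)FP_k\|\leq Ck^{-1/2},\qquad \|[T_k(F),T_k(F')]\|\leq Ck^{-1},
\end{equation}
for $F,F'$ in a bounded subset of $C^1(M)$. For holomorphic sections $s,s'$ we have $v_X\langle s,s'\rangle=\langle\nabla_{X_M}s,s'\rangle$ pointwise. An integration by parts then gives Tuynman's formula \cite{Tu}
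\begin{equation}\label{tuynman}
\Lcal(X)=T_k(ik\,f_X-\operatorname{div}v_X),\qquad X\in\hgot .
\end{equation}

\begin{lem}\label{lem.basic}
For every $s\in C_k^q$ we have
$$
k\int_M|f|^2|s|^2\,dv\leq C\big(\langle\Delta_ks,s\rangle+\|s\|^2\big).
$$
\end{lem}

{\em Proof :} Put $\Lcal_a=\Lcal(X_a)$. We have
$$
\delta_1\delta_1^*+\delta_1^*\delta_1=\sum_a\Lcal_a^*\Lcal_a+\sum_{a,a'}[\Lcal_a,\Lcal_{a'}^*]\otimes\varepsilon^a\iota_{a'} .
$$
The last sum has norm $O(k)$ by (\ref{toeplitz}) and (\ref{tuynman}). As $\delta_0$ is bounded, we obtain
$$
\|\Lcal(X)s\|^2\leq Ck\big(\langle\Delta_ks,s\rangle+\|s\|^2\big)
$$
for $X=X_a$. The same bound holds for $X$ in a basis of $\ggot$. Indeed $s$ is invariant, so $\Lcal(X)s$ is the opposite of the action of $X$ on the factor $\wedge^q\ugot^*$. Finally, (\ref{toeplitz}) and (\ref{tuynman}) give
$$
k^2\|f_Xs\|^2=k^2\|T_k(f_X)s\|^2+k^2\|(1-P_k)f_Xs\|^2\leq2\|\Lcal(X)s\|^2+Ck\|s\|^2.\quad\Box
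$$

In particular, if $\Zcal$ is empty then $H^\bullet(H,V_k)=0$ for $k$ large. We assume from now on that $\Zcal\neq\emptyset$.

\subsection{The linear model}\label{sub.model}

Let $z\in\Zcal$, and choose the orthonormal basis $(X_a)$ so that $\ell_z$ is diagonal, with eigenvalues $\ell_a$. Put $B_a=B_{X_a}$. Let $\Delta_z$ be the Laplacian of the differential $\sum_aB_a\otimes\varepsilon^a$ on $\Bcal(W_z)\otimes\wedge^\bullet\ugot^*$. It preserves each summand $\Bcal(W_z)\otimes\varepsilon^I$, $I\subset\{1,\dots,m\}$, and acts there by
\begin{equation}\label{model}
\Delta_{z,I}=\sum_{a\notin I}B_a^*B_a+\sum_{a\in I}B_aB_a^* .
\end{equation}
If $s$ is the product of a polynomial and a coherent state, a word of length $N$ in the $B_a,B_a^*$ sends $s$ to a vector of norm at most $C^{N+1}\sqrt{N!}$. Hence
\begin{equation}\label{analytic}
\|\Delta_{z,I}^j\,s\|\leq C^{j+1}j!,\qquad j\in\N .
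\end{equation}
By Nelson's theorem, $\Delta_{z,I}$ is essentially self-adjoint on the span of these vectors. For $w\in W_z$ we define a finite positive measure $\nu^q_{z,w}$ on $[0,\infty)$ by
$$
\nu^q_{z,w}(\chi)=\sum_{|I|=q}\langle\chi(\Delta_{z,I})e_w,e_w\rangle .
$$
By (\ref{analytic}), it is determined by its moments. The translations by $T_z^{red}$ commute with the $B_a$, so this measure only depends on the class of $w$ in $W_z/T_z^{red}$. Using the Liouville measure of $W_z$, we obtain for each $\chi\geq0$ a density on $T^{red}_z$, possibly infinite:
$$
\theta^q_z(\chi):=\int_{W_z/T^{red}_z}\nu^q_{z,w}(\chi).
$$

\begin{lem}\label{lem.model}
Let $\mathbf 1_0$ be the characteristic function of $\{0\}$. The density $\theta^q(\mathbf 1_0)$ is equal to $(2\pi)^{-d}|\omega_{red}^d|/d!$ on $\Mred(q)$, and vanishes elsewhere.
\end{lem}

{\em Proof :} Let $s\neq0$ be in the kernel of $\Delta_{z,I}$. By (\ref{model}), we have $B_as=0$ for $a\notin I$, and $B_a^*s=0$ for $a\in I$. Since
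$$
\|B_a^*s\|^2=\|B_as\|^2+\ell_a\|s\|^2,
$$
we get $\ell_a\geq0$ for $a\notin I$, and $\ell_a\leq0$ for $a\in I$. If $\ell_a=0$, then $(B_a+B_a^*)s=0$. But $B_a+B_a^*$ is the operator of a real linear form, which is non-zero because $df_U|_{W_z}$ is onto. Such an operator has no eigenvector. Hence the kernel is zero unless $\ell_z$ is non-degenerate and $I=\{a,\ \ell_a<0\}$.

Suppose that this is the case. By Lemma \ref{lem.levi} we have $W_z=S\oplus T^{red}_z$, where $S$ is the symplectic orthogonal of $T^{red}_z$. The Stone-von Neumann theorem factors $\Bcal(W_z)$ as the tensor product of the irreducible representations attached to $S$ and to $T^{red}_z$. The $B_a$, $a\notin I$, and the $B_a^*$, $a\in I$, are multiples of a full system of annihilation operators for $S$. So the projection onto $\ker\Delta_{z,I}$ is $p\otimes 1$, where $p$ has rank one. The orthogonality relations give
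$$
\int_S\tau(w)^*(p\otimes1)\,\tau(w)\,dw=(2\pi)^m\,{\rm Id},
$$
where $dw$ is the Liouville measure of $S$. Therefore
$$
\int_S\langle(p\otimes1)e_w,e_w\rangle\,dw=(2\pi)^m\|e_0\|^2=(2\pi)^{-d}.
$$
The Liouville measure of $W_z$ is the product of $dw$ and $|\omega^d_{red}|/d!$, and the Lemma follows. $\Box$

\subsection{Convergence of the spectral measures}\label{sub.weyl}

\begin{theo}\label{th.weyl}
For every continuous compactly supported function $\chi\geq0$ on $[0,\infty)$, we have
$$
\lim_{k\to\infty}k^{-d}\,\Tr\chi(\Delta^q_k)=\int_{\Mred}\theta^q(\chi)<\infty .
$$
\end{theo}

Let $(s_j)$ be an orthonormal basis of eigenvectors of $\Delta_k^q$, with eigenvalues $\lambda_j$. For $x\in M$ we define a positive measure on $[0,\infty)$ by
$$
\nu_{k,x}(\chi)=\sum_j\chi(\lambda_j)\,|s_j(x)|^2 .
$$
This is the trace of the Schwartz kernel of $\int_G\chi(\Delta_k)\,g\,dg$ at $(x,x)$, in degree $q$. Its integral over $M$ is $\Tr\chi(\Delta_k^q)$.

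The normal space of $\Zcal$ at $z$ is the sum of $J(\ggot\cdot z)\simeq\ggot^*$ and of the orthogonal complement of $T^{red}_z$ in $W_z$. We write its elements as $y=(\eta,w)$.

\begin{lem}\label{lem.local}
i) We have $\nu_{k,x}(1)\leq Ck^{n-r/2}$, uniformly for $x$ near $\Zcal$.

ii) Let $z\in\Zcal$ be a point with trivial stabilizer in $G$, and let $x_k=\exp_z(y/\sqrt k)$. Then $k^{r/2-n}\nu_{k,x_k}$ converges weakly to $\gamma_z(\eta)\,\nu^q_{z,w}$, where $\gamma_z$ is a Gaussian probability density on $\ggot^*$.
\end{lem}

{\em Proof of i) :} By (P1) we have $\nu_{k,x}(1)\leq Ck^n\int_Ge^{-c\sqrt k\dist(gx,x)}dg$. The action is locally free near $\Zcal$, so the set of $g$ with $\dist(gx,x)\leq\rho$ has measure at most $C\rho^r$. This gives the bound.

{\em Proof of ii) :} The limit measure is determined by its moments, so it suffices to prove that all moments converge. The operator $\Delta_k^j$ is a finite sum of words in the operators $k^{-1/2}\Lcal(X_a)$ and their adjoints, with coefficients in ${\rm End}(\wedge^\bullet\ugot^*)$. The coefficients which involve $\delta_0$ are $O(k^{-1/2})$, and the others are constant. By (\ref{tuynman}), each letter is a Toeplitz operator $T_k(F)$ with
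$$
|F(x')|\leq C(1+\sqrt k\dist(x',z)),
$$
and in the rescaled coordinates $F$ converges to $i\,df_{X_a}$ or to its conjugate.

A word of length $N$ contributes to the $j$-th moment an integral over $(g,x^1,\dots,x^N)\in G\times M^N$. By (P1), the integrand is bounded by
$$
Ck^{n(N+1)}\prod_{i=1}^N\big(1+\sqrt k\dist(x^i,z)\big)\;e^{-c\sqrt k\,[\dist(x_k,x^1)+\dots+\dist(x^N,gx_k)]} .
$$
Since $z$ has trivial stabilizer, $\dist(gz,z)\geq c\dist(g,1)$. Thus the integral outside a fixed neighbourhood of $(1,z,\dots,z)$ is exponentially small. Inside, we rescale the $x^i$ by $\sqrt k$ and put $g=\exp(Y/\sqrt k)$. The Jacobian is asymptotic to $k^{-nN-r/2}$. By (\ref{AX}), the action of $g$ converges to $e^{A_Y}$. Property (P2) and dominated convergence now give
\begin{equation}\label{moments}
\lim_{k\to\infty} k^{r/2-n}\nu_{k,x_k}(t^j)=\sum_{|I|=q}\int_\ggot\big\langle\widetilde\Delta^j\,e^{A_Y}(e_y\otimes\varepsilon^I),\,e_y\otimes\varepsilon^I\big\rangle\,dY .
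\end{equation}
Here $\widetilde\Delta$ is the Laplacian of $\sum_aA_{X_a}\otimes\varepsilon^a$ on $\Bcal(T_zM)\otimes\wedge^\bullet\ugot^*$.

In the decomposition (\ref{split}) we have $e_y=e_\eta\otimes e_w$, with $|e_\eta(\xi)|^2=(2\pi)^{-r}\gamma_z(\eta-\xi)$. By (\ref{split2}), $\widetilde\Delta$ is a polynomial family of operators $\widetilde\Delta(\xi)$, and $\widetilde\Delta(0)=\Delta_z$. Finally $\int_\ggot e^{i\langle\xi,Y\rangle}dY$ is $(2\pi)^r$ times the Dirac mass at $\xi=0$. So the right hand side of (\ref{moments}) is $\gamma_z(\eta)\,\nu^q_{z,w}(t^j)$. $\Box$

\medskip

{\em Proof of Theorem \ref{th.weyl} :} Put $t_k=k^{-d}\Tr\chi(\Delta^q_k)$. For $R>0$, let $t_k(R)$ be the integral of $k^{-d}\nu_{k,x}(\chi)$ over the set $\{\dist(x,\Zcal)\leq R/\sqrt k\}$. Since $0$ is a regular value, we have $|f(x)|\geq c\dist(x,\Zcal)$. Lemma \ref{lem.basic}, applied to the $s_j$ with $\lambda_j$ in the support of $\chi$, gives
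\begin{equation}\label{tight}
(1-CR^{-2})\,t_k\leq t_k(R)\leq t_k,
\end{equation}
where $C$ depends on $\chi$ but not on $R$.

We compute $t_k(R)$ in the coordinates $x=\exp_z(y/\sqrt k)$. The Jacobian is asymptotic to $k^{-r/2-m}$, and $(n-\frac r2)-(\frac r2+m)=d$. The points of $\Zcal$ with a non-trivial stabilizer form a finite union of submanifolds of positive codimension. So Lemma \ref{lem.local} and dominated convergence give
$$
\lim_{k\to\infty}t_k(R)=\int_\Zcal\int_{|y|\leq R}\gamma_z(\eta)\,\nu^q_{z,w}(\chi)\,dy\,dz<\infty .
$$
On $\ggot_\C\cdot z$ the measure is $dY\,d\xi$, the group $G$ has volume $1$, and $\gamma_z$ has integral $1$. Hence the right hand side increases to $\int_{\Mred}\theta^q(\chi)$ as $R\to\infty$. By (\ref{tight}), the sequence $t_k$ is bounded and has this limit. $\Box$

\subsection{Proof of Theorem B}

For $\lambda>0$, the $\lambda$-eigenspaces $E^j_\lambda\subset C^j_k$ form an exact complex, so $\sum_{j\leq q}(-1)^{q-j}\dim E^j_\lambda\geq0$. Therefore, for every $\chi\geq0$ with $\chi(0)=1$,
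$$
\sum_{j\leq q}(-1)^{q-j}\dim H^j(H,V_k)\leq\sum_{j\leq q}(-1)^{q-j}\Tr\chi(\Delta^j_k).
$$
Take $\chi(t)=\max(1-t/\epsilon,0)$, divide by $k^d$, and let $k\to\infty$ using Theorem \ref{th.weyl}. Then let $\epsilon\to0$. By dominated convergence and Lemma \ref{lem.model}, $\int_{\Mred}\theta^j(\chi)$ tends to $I_j$. This proves (\ref{morse}). The upper bound for $\dim H^q$ is the sum of the inequalities of index $q$ and $q-1$. The lower bound follows from the sum of those of index $q+1$ and $q-2$. $\Box$

\section{The singular case}

In this section the action is arbitrary, and we only suppose that $\Pcal\neq\emptyset$. The upper semicontinuous regularization of a supremum of invariant functions is invariant, so $N_{eq}$ is well defined. By Rosenlicht's theorem there is an invariant dense open subset $M^\circ$ with a smooth surjective morphism $\pi:M^\circ\to Y^\circ$ onto a smooth variety, whose fibers are the orbits. Moreover $\C(M)^H=\C(Y^\circ)$. We will shrink $Y^\circ$ several times.

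\subsection{The invariants as a linear system}

\begin{lem}\label{lem.rational}
Some positive power of $L$ has a non-zero invariant rational section.
\end{lem}

{\em Proof :} Take a generic point $x$ above which a given element of $\Pcal$ is not zero. The stabilizer of $x$ preserves a norm on $L^{-1}_x$. Since it acts by an algebraic character, it acts through a finite group. So the generic orbits in $L^{-1}$ and in $M$ have the same dimension. By Rosenlicht's theorem, there is an invariant rational function on $L^{-1}$ which is not constant on the fibers. Write it as a quotient of coprime polynomials in the fiber variable. By uniqueness of this expression, the ratios of their homogeneous components are invariant, and one of them has positive degree. $\Box$

\medskip

Let $e$ be the smallest such power, and let $s_0$ be an invariant rational section of $L^e$. The degrees of invariant rational sections form the group $e\mathbb Z$, so $V_k^H=0$ for $k\notin e\N$. We may assume that $s_0$ has no zero and no pole on $M^\circ$. We put
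$$
\varphi:=-\tfrac1e\log|s_0|^2,\qquad\text{so that}\quad\omega=\ddb\varphi\ \text{ on }M^\circ .
$$

The restriction of a divisorial valuation of $\C(M)$ to $\C(Y^\circ)$ is trivial or divisorial, and only finitely many prime divisors of $M$ avoid $M^\circ$. After blowing up a compactification of $Y^\circ$, we thus obtain a smooth projective model $Y$ such that
\begin{equation}\label{good}
\text{every prime divisor of $M$ dominates either $Y$ or a divisor of $Y$.}
\end{equation}
Let $p:\widetilde M\to M$ be a birational morphism, with $\widetilde M$ smooth and projective, such that $\pi$ extends to a morphism $\widetilde M\to Y$. We still write $\pi$, $s_0$, $\varphi$ on $\widetilde M$. We shrink $Y^\circ$ so that it is an open subset of $Y$ over which $\pi$ is smooth, each fiber $\widetilde M_y$ is the closure of the corresponding orbit, and the divisor of $s_0$ has no vertical component.

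If $e^u\|\cdot\|^2\in\Pcal$, the function $u+\varphi$ is constant on the orbits of $M^\circ$. Hence
\begin{equation}\label{psi}
u=\psi\circ\pi-\varphi,\qquad\text{with $\psi$ psh on }Y^\circ .
\end{equation}
Since $u$ is bounded above and $\Pcal\ne\emptyset$, the section $s_0$ has no pole along a divisor of $\widetilde M$ which dominates $Y$.

For a prime divisor $\Gamma\subset Y$ we put
$$
a_\Gamma=\min_B\frac{\ord_B(s_0)}{e\cdot\ord_B(\pi^*\Gamma)},
$$
where $B$ runs over the prime divisors of $\widetilde M$ with $\pi(B)=\Gamma$. This defines a $\Q$-divisor $D=\sum a_\Gamma\Gamma$, supported in $Y\setminus Y^\circ$.

\begin{lem}\label{lem.zariski}
i) For $k\in e\N$, the map $g\mapsto (g\circ\pi)\,s_0^{k/e}$ is an isomorphism from $H^0(Y,\lfloor kD\rfloor)$ onto $V_k^H$.

ii) Formula (\ref{psi}) is a bijection from $\Pcal$ onto the set $\Pcal_D$ of psh functions $\psi\not\equiv-\infty$ on $Y^\circ$ such that $\psi+\sum a_\Gamma\log|t_\Gamma|^2$ extends locally to a psh function on $Y$. Here $t_\Gamma$ is a local equation of $\Gamma$.
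\end{lem}

{\em Proof :} Every invariant section is of the form $(g\circ\pi)s_0^{k/e}$ with $g\in\C(Y)$. It is regular along all the divisors $B$ above $\Gamma$ if and only if $\ord_\Gamma(g)+ka_\Gamma\geq0$. Conversely, if this holds for every $\Gamma$, then (\ref{good}) shows that the section has no pole on $M$. This proves i).

Near a generic point of $B$, the map $\pi$ is open and $t_\Gamma\circ\pi$ is a unit times a power of an equation of $B$. So $\psi\circ\pi-\varphi$ is bounded above near the generic points of all the $B$ above $\Gamma$ if and only if $\psi+a_\Gamma\log|t_\Gamma|^2$ is bounded above near the generic points of $\Gamma$. A psh function extends across a divisor near which it is bounded above, and always extends in codimension two. Point ii) now follows from (\ref{good}) as before. $\Box$

\medskip

Each $\psi\in\Pcal_D$ defines a positive current $\Theta_\psi=\ddb\psi+2\pi[D]$ in the class $2\pi c_1(D)$, and all such currents arise in this way. Let $\psi_{eq}$ correspond to $N_{eq}$. An $\omega$-psh function on $M$ is bounded above, so every $\psi\in\Pcal_D$ satisfies $\psi\leq\psi_{eq}+{\rm const}$. In other words, $\Theta:=\Theta_{\psi_{eq}}$ has {\em minimal singularities}.

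\subsection{The reduced form}

For $y\in Y^\circ$ we put
$$
\kappa(y):=\min_{\widetilde M_y}\varphi .
$$
The minimum exists because $\varphi$ tends to $+\infty$ at the zeros of $s_0$. Over the orbit $y$ we have $N_{min}=e^{\kappa(y)}|s_0|^{2/e}$, where $s_0$ is viewed as a function on $L^{-1}$. Thus $\psi_{eq}$ is the largest element of $\Pcal_D$ below $\kappa$, and $\Ecal=\{\psi_{eq}=\kappa\}$.

\begin{lem}\label{lem.kappa}
i) The function $\kappa$ is locally semiconcave. In particular it is continuous and has a second order expansion almost everywhere, which defines $\omega_{red}:=\ddb\kappa$.

ii) If $x\in\widetilde M_y$ minimizes $\varphi$, then $p(x)\in\Zcal$.

iii) If $\sigma$ is a smooth local section of $\pi$ made of such minimizers, then $\omega_{red}=(p\circ\sigma)^*\omega$.
\end{lem}

{\em Proof :} Locally over $Y^\circ$, the map $\pi$ is a trivial smooth fibration with compact fiber, and the minimizers stay away from the zeros of $s_0$. So $\kappa$ is locally the minimum of a family of functions which is bounded in $C^2$. Point i) follows, by Alexandrov's theorem.

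A minimizer $x$ gives a non-zero vector above $p(x)$ which has minimal norm in the closure of an $H$-orbit of $L^{-1}$. This vector also has minimal norm in its own orbit, so $f(p(x))=0$.

At $\sigma(y)$ the form $\partial\varphi$ vanishes on the vertical vectors, so it is the pullback of a $(1,0)$-form $\alpha_y$. We have $\sigma^*\partial\varphi=\alpha$ and $\alpha+\bar\alpha=d\kappa$, hence $\alpha=\partial\kappa$. Applying $d$ gives iii). $\Box$

\medskip

When the metric is real analytic, for example of Fubini-Study type, the set of minimizers is subanalytic. Sections as in iii) then exist near almost every point of $Y^\circ$.

\subsection{The equilibrium measure}

We denote by $\langle\Theta^b\rangle$ the non-pluripolar Monge-Amp\`ere measure. It puts no mass on proper algebraic subsets. We use the following results.
\begin{itemize}
\item[(M1)] \cite{Bo,BEGZ} If $\Theta\in2\pi c_1(D)$ has minimal singularities, then
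$$
h^0(Y,\lfloor kD\rfloor)=\frac{k^b}{(2\pi)^b\,b!}\int_Y\langle\Theta^b\rangle+o(k^b).
$$
If the integral is not zero, $D$ is big and $\Theta$ has locally bounded potentials on a dense Zariski open set.
\item[(M2)] \cite{DT} Let $\theta$ be a smooth closed real $(1,1)$-form on $Y$, let $v$ be $\theta$-psh, and let $F\geq v$ be of class $C^{1,1}$. Then the measures $\langle(\theta+\ddb v)^b\rangle$ and $(\theta+\ddb F)^b$ coincide on $\{v=F\}$.
\end{itemize}
Our obstacle $\kappa$ need not be differentiable, so (M2) does not apply directly. The next Lemma takes care of this.

\begin{lem}\label{lem.contact}
Let $K$ be a compact subset of $\Ecal$ contained in a coordinate ball of $Y^\circ$. There is a $C^{1,1}$ function $F$ near $K$ with $F\geq\kappa$, and $F=\kappa$ on $K$.
\end{lem}

{\em Proof :} Let $y\in K$. By semiconcavity there is a linear form $\lambda_y$ such that
$$
h(w):=\kappa(y)+\lambda_y(w)+C|w|^2-\kappa(y+w)
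$$
is convex and non-negative on a ball of fixed radius. The mean value of $\kappa$ on a ball centered at $y$ is at least that of $\psi_{eq}$, hence at least $\psi_{eq}(y)=\kappa(y)$. So the mean value of $h$ on the ball of radius $\rho$ is at most $C\rho^2$. A non-negative convex function is bounded on the ball of radius $\rho/2$ by a fixed multiple of this mean value. We get
$$
|\kappa(y+w)-\kappa(y)-\lambda_y(w)|\leq C|w|^2,\qquad\text{uniformly for }y\in K .
$$
It follows that the jets $(\kappa(y),\lambda_y)$, $y\in K$, satisfy the hypothesis of Whitney's extension theorem \cite[Chapter VI]{St}. They extend to a $C^{1,1}$ function $F_0$, and $|F_0-\kappa|\leq C\dist(\cdot,K)^2$ near $K$. Let $\rho_K$ be the regularized distance to $K$ \cite{St}. The function $\rho_K^2$ is $C^{1,1}$, and we take $F=F_0+C'\rho_K^2$ with $C'$ large. $\Box$

\begin{prop}\label{prop.equilibrium}
We have $\langle\Theta^b\rangle=\mathbf 1_\Ecal\,\omega_{red}^b$.
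\end{prop}

{\em Proof :} We first show that $\langle\Theta^b\rangle$ vanishes on the open set $Y^\circ\setminus\Ecal$. By (M1) it suffices to work near a point where $\psi_{eq}$ is locally bounded. Choose a closed ball around it on which $\sup\psi_{eq}<\inf\kappa$. By \cite[Proposition 9.1]{BT}, there is a psh function $\psi\geq\psi_{eq}$ which is equal to $\psi_{eq}$ outside the ball and has zero Monge-Amp\`ere measure inside. The maximum principle gives $\psi\leq\kappa$. Hence $\psi=\psi_{eq}$.

Now let $K$ and $F$ be as in Lemma \ref{lem.contact}. Write $\Theta=\theta+\ddb v$ with $\theta$ smooth, so that $v-\psi_{eq}$ is smooth on $Y^\circ$. Near $K$ the function $F+v-\psi_{eq}$ is a $C^{1,1}$ majorant of $v$, equal to $v$ on $K$. Gluing it with a large constant by a cut-off function, we get such a majorant on all of $Y$. Then (M2) gives $\langle\Theta^b\rangle=(\ddb F)^b$ on $K$. Almost every point of $K$ is a density point of $K$ at which $F$ and $\kappa$ both have second order expansions, and there the two expansions agree. Thus $(\ddb F)^b=\omega_{red}^b$ on $K$. Countably many such $K$ cover $\Ecal$. $\Box$

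\medskip

Theorem {\bf C} follows from Lemma \ref{lem.zariski}, from (M1) and from Proposition \ref{prop.equilibrium}. We can also prove the criterion announced in the introduction.

\begin{coro}\label{coro.separate}
Under the hypotheses of Theorem {\bf B}, suppose that $H$ has finite generic stabilizers and that $I_0>I_1$. Then, for some $k$, the elements of $V_k^H$ separate the orbits in a dense open subset of $M$.
\end{coro}

{\em Proof :} We have $b=d$, and Theorem {\bf B} gives $\dim V_k^H\geq ck^d$ for $k$ large. So $\Pcal\neq\emptyset$, and $D$ is big by Lemma \ref{lem.zariski}. A multiple of $D$ then defines a birational map on $Y$. $\Box$

\section{Appendix A: Unipotent groups}

In both examples $G$ is trivial and $d=0$, so $I_q$ is the number of points of index $q$.

\medskip

\underline{The flag manifold}

\medskip

Let $K$ be a compact semisimple group with Weyl group $W$. Let $M=K\cdot\lambda$ be a regular integral coadjoint orbit, and let $H=U$ be a maximal unipotent subgroup of $K_\C$. The map $f$ is the restriction to $\ugot$ of the inclusion $M\subset\mathfrak k^*$. So $0$ is a regular value and $\Zcal=W\cdot\lambda$. At $w\lambda$ the root vectors diagonalize the Levi form. Up to a global sign, the eigenvalues have the signs of the numbers $(w\lambda,\alpha)$, $\alpha>0$. Hence $I_q$ is the number of elements of $W$ of length $q$. By Kostant's theorem \cite{Ko}, this number is $\dim H^q(\ugot,V_k)$. All the inequalities of Theorem {\bf B} are equalities here.

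\medskip

\underline{The additive group}

\medskip

Let $H=\C$ act on $M=\mathbb P^1$ by translations, with $L=\mathcal O(1)$. Then $V_k$ is the space of polynomials of degree at most $k$, and $\dim H^0(H,V_k)=\dim H^1(H,V_k)=1$. The metric is given by a strictly subharmonic function $\varphi(w)$, and $f$ is a constant multiple of $\partial\varphi/\partial w$.

Suppose that $\varphi$ is a Morse function. Then $0$ is a regular value, and $\Zcal$ consists of the critical points of $\varphi$ and of the fixed point $\infty$. At a critical point the Levi form has the sign of $|\varphi_{w\bar w}|^2-|\varphi_{ww}|^2$. So the local minima have index $0$ and the saddle points have index $1$. Near $\infty$ we have $\partial\varphi/\partial w=1/w+O(|w|^{-2})$, so this point has index $1$.

The number of local minima can be arbitrarily large. To see this, perturb the function $\frac1N\log(|P|^2+\epsilon(1+|w|^2)^N)$, where $P$ is a polynomial of degree $N$ with simple roots and $\epsilon$ is small. Thus the inequalities of Theorem {\bf B} can be strict, and the whole of $\Mred(0)$ does not compute the invariants. Theorem {\bf C} retains only the absolute minimum and gives the correct value $1$.

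\end{document}
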